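\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nf}{\mc C^{\rm nf}}
\newcommand{\sHom}{\mc{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Fundamental group schemes of Quot schemes]{Fundamental Group Schemes of Quot Schemes of Points in Any Dimension}
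\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected seminormal projective scheme of positive dimension over an algebraically closed field of any characteristic. Let $\mc Q$ be the Quot scheme of length $d\geq 2$ quotients of a nonzero vector bundle $E$ on $X$. We show that the $S$-fundamental group scheme of the seminormalization of $\mc Q$ is the abelianization of that of $X$. If $X$ is smooth, or the characteristic is zero, $E$ may be any coherent sheaf with support $X$. In characteristic zero, for bundles of rank greater than $d$, the seminormalization can be replaced by $\mc Q_{\red}$. An example shows that this replacement is not possible in general.
\end{abstract}

\maketitle

\section{Introduction}

A connected reduced projective scheme $Y$ over an algebraically closed field, with a base point $y$, has three fundamental group schemes, related by surjections
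$$\pi^S(Y,y)\to\pi^N(Y,y)\to\pi^{\et}(Y,y).$$
The middle one is due to Nori \cite{No}. The first is Tannaka dual to the category of numerically flat bundles. It was introduced for curves by Biswas, Parameswaran and Subramanian \cite{BPS}, and in general by Langer \cite{La,La2}.

These group schemes are known for several smooth moduli spaces of points. For a smooth projective curve $C$ and $d\geq2$, Paul and Sebastian \cite{PS-curve} showed that $\pi^S(S^dC)\cong\pi^S(C)_{\ab}$. Gangopadhyay and Sebastian \cite{GS} proved that the Quot scheme of length $d$ quotients of a vector bundle on $C$ has the same $S$-fundamental group scheme as $S^dC$. For a smooth projective surface $X$, the fundamental group of ${\rm Hilb}^d(X)$ is the abelianization of that of $X$. This was proved by Beauville \cite{Be} for the topological group, by Biswas and Hogadi \cite{BH} for $\pi^{\et}$, and by Paul and Sebastian \cite{PS-surface} for $\pi^S$ and $\pi^N$ in characteristic $p>3$. Here we remove the restrictions on dimension, rank and characteristic, and we allow $X$ to be singular.

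\medskip
\noindent{\bf Notation}. Throughout, $k$ is an algebraically closed field and $X$ is a connected seminormal projective $k$-scheme of positive dimension, for example a normal projective variety. We fix a coherent sheaf $E$ with support $X$ and an integer $d\geq 2$. We write $\mc Q$ for the Quot scheme of length $d$ quotients of $E$, and $\phi:\mc Q\to S^dX$ for the Hilbert-Chow morphism. In this generality $\mc Q$ can be reducible and nonreduced. We denote by $\mc Q^{\sn}$ the seminormalization of $\mc Q_{\red}$. It has the same topological space and the same residue fields as $\mc Q$.

\begin{theorem*}[Theorems \ref{sym} and \ref{m-t}]
Assume that $E$ is locally free, or that $X$ is smooth, or that ${\rm char}\,k=0$. Then for all closed points $q\in \mc Q$ and $x_0\in X$, the natural homomorphisms
$$\phi^S_*:\pi^S(\mc Q^{\sn},q)\to\pi^S(S^dX,\phi(q)),\qquad \pi^S(X,x_0)_{\ab}\to\pi^S(S^dX,d[x_0])$$
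are isomorphisms.
\end{theorem*}

\begin{corollary*}[Corollary \ref{m-c}]
Under the same hypothesis, if $\phi(q)=d[x_0]$, then $\pi^N(\mc Q^{\sn},q)\cong\pi^N(X,x_0)_{\ab}$ and $\pi^{\et}(\mc Q,q)\cong\pi^{\et}(X,x_0)_{\ab}$.
\end{corollary*}

In \cite{GS} and \cite{PS-surface} the scheme $\mc Q$ is smooth, so $\mc Q^{\sn}=\mc Q$. Thus the theorem contains the main results of both papers, and extends the second to characteristics $2$ and $3$. For bundles of higher rank on a smooth surface, $\mc Q^{\sn}=\mc Q$ whenever the scheme of commuting pairs in ${\rm GL}_d$ is normal. See \cite{SY} for recent results on this normality, which we do not use.

The theorem implies that $\pi^S(\mc Q_{\red})\to\pi^S(S^dX)$ is a split surjection. One would like it to be an isomorphism. This is true in large rank in characteristic zero, and false in general.

\begin{theorem*}[Theorems \ref{large-rank} and \ref{example}]\mbox{}
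\begin{enumerate}[(i)]
\item If ${\rm char}\,k=0$ and $E$ is locally free of rank $>d$, then $\pi^S(\mc Q_{\red},q)\to\pi^S(S^dX,\phi(q))$ is an isomorphism.
\item In every characteristic there is a normal projective surface $X$ for which $\pi^S({\rm Hilb}^2(X)_{\red})\to\pi^S(S^2X)$ is not an isomorphism.
\end{enumerate}
\end{theorem*}

We do not know whether the failure in (ii) can occur with $X$ smooth and $E$ locally free. We also leave open whether the main theorem holds in positive characteristic when $X$ is singular and $E$ is not locally free.

The proof in \cite{GS} uses that $\phi$ is flat with normal rational fibers. Our substitute for this is the following.

\begin{proposition*}[Proposition \ref{fiber}]
Every fiber of $\phi$ is nonempty and connected, and every numerically flat bundle on its seminormalization is trivial.
\end{proposition*}

Connectedness and \'etale simple connectedness of such schemes go back to Fogarty \cite{Fo} and Horrocks \cite{Ho}. Since $\phi$ is not flat, triviality on the fibers does not by itself give descent. Instead, given a numerically flat bundle $W$ on $\mc Q^{\sn}$, we construct a bundle $W'$ on $S^dX$ and define an isomorphism $\phi^*W'\to W$ point by point. We then prove that it is regular by restricting to curves. As in \cite{PS-surface}, the abelianization comes from symmetry together with Langer's product formula.

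\section{Hilbert-Chow morphism and seminormalization}

Unless stated otherwise, a point of a $k$-scheme is a closed point. A {\it test variety} is a smooth connected projective variety over $k$. A {\it curve in} a scheme $Y$ is a morphism $C\to Y$ from a test variety of dimension one. Any two points of a connected projective scheme are joined by a chain of curves.

Let $\psi:X^d\to S^dX$ be the quotient by the symmetric group $\mf S_d$. The norm construction \cite[\S6.3]{De} attaches to a flat family of length $d$ sheaves on $X$ a morphism from the base to $S^dX$. On geometric points it sends $F$ to $\sum_x{\rm length}(F_x)[x]$. Applied to the universal quotient, it gives $\phi$. We identify a quotient of $E$ with its kernel $N\subset E$. For a point $z\in S^dX$, we write $\mc Q_z$ or $\mc Q(E,z)$ for the reduced fiber of $\phi$ over $z$.

\begin{lemma}\label{lift}
For every field $K\supset k$ and every $x\in X^d(K)$, the point $\psi(x)$ lifts to $\mc Q(K)$. In particular, $\phi$ is surjective.
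\end{lemma}
\begin{proof}
Since $X_K$ has no isolated points, a subsheaf of finite colength in $E_K$ has support $X_K$. So it has a subsheaf of colength one at any given rational point. Apply this successively to the $d$ coordinates of $x$.
\end{proof}

A scheme $Y$ of finite type over $k$ is {\it seminormal} if it is reduced and every finite bijective morphism $Y'\to Y$, with $Y'$ reduced and all residue field extensions trivial, is an isomorphism. Normal schemes are seminormal. The seminormalization $Y^{\sn}\to Y$ is finite and bijective with trivial residue field extensions, and every morphism from a seminormal scheme to $Y$ lifts uniquely to $Y^{\sn}$. We use these lifts without changing notation. Seminormalization commutes with smooth base change and with extension of the algebraically closed ground field, and a product of seminormal $k$-schemes is seminormal \cite[\S5]{GT}. In particular $X^d$ is seminormal.

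\section{Numerically flat bundles and curves}

A vector bundle on a reduced projective scheme $Y$ is {\it numerically flat} if its pullback to every curve in $Y$ is semistable of degree $0$. This can be checked after pullback along a surjective projective morphism. If $Y$ is connected, these bundles form a neutral Tannakian category $\nf(Y)$, and $\pi^S(Y,y)$ is the group scheme of tensor automorphisms of the fiber functor $\omega_y$ at $y$, see \cite{La}. We need the following facts, in which $Y$ is connected.

\begin{enumerate}[(N1)]
\item A morphism in $\nf(Y)$ has constant rank, and its kernel and cokernel are numerically flat. In particular, a section is determined by its value at one point.
\item Numerically flat bundles on $\mb P^n$ are trivial \cite[Proposition 8.2]{La}. Hence, if $Y'\to Y$ is a projective bundle or the blow-up of a smooth point, every object of $\nf(Y')$ is pulled back from $\nf(Y)$. This follows from cohomology and base change in the first case and from the theorem on formal functions in the second, since $H^1(\mb P^n,\mc O(j))=0$ for $j\geq0$.
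\item For test varieties $T,T'$, the natural map $\pi^S(T\times T')\to\pi^S(T)\times\pi^S(T')$ is an isomorphism \cite[Theorem 4.1]{La2}.
\item Let $H$ be an ample divisor on a test variety of dimension $n$. A coherent sheaf $V$ is numerically flat if and only if it is reflexive, strongly $H$-semistable, and satisfies ${\rm ch}_1(V)H^{n-1}={\rm ch}_2(V)H^{n-2}=0$ \cite[Theorem 2.2]{La2}.
\end{enumerate}

A {\it pointwise section} of a bundle $V$ on $Y$ is a family of vectors $s(y)\in V_y$, one for each point. It is {\it regular along} a morphism $g:Z\to Y$, with $Z$ reduced, if the vectors $s(g(t))$ are the values of a section of $g^*V$. The next lemma is related to the description of functions on a seminormal scheme by their values, for which see \cite{HK}.

\begin{lemma}\label{curves}
Let $s$ be a pointwise section of a numerically flat bundle $V$ on a seminormal projective scheme $Y$. Then $s$ is a section of $V$ in each of the following cases.
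\begin{enumerate}[(i)]
\item $s$ is regular along every curve in $Y$.
\item $Y$ is a normal variety and $s$ is regular along a finite separable surjection $Z\to Y$ of varieties.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We first show that $s$ is regular along any $g:Z\to Y$ with $Z$ a normal projective variety. We may assume $\dim Z\geq2$. A general hypersurface section of large degree is a normal variety. Restriction to it is bijective on sections of $g^*V$, by the Enriques-Severi-Zariski lemma \cite[III, Corollary 7.8]{Ha}. Iterating, we find a smooth curve $C\subset Z$ and a section $s'$ of $g^*V$ which agrees with $s\circ g$ on $C$. The difference $s'-s\circ g$ is regular along every curve in $Z$. Joining any point to $C$ by a chain of curves and using (N1), we see that it vanishes.

Apply this to the normalization of a closed subvariety $Y_1\subset Y$. It shows that $s(Y_1)$ is a closed subvariety of the total space of $V$ which is proper and birational over $Y_1$. Hence $s(Y)$, with its reduced structure, is finite and bijective over $Y$, and all residue field extensions are trivial. By seminormality it maps isomorphically to $Y$.

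(ii) Here $s(Y)$ is the image of $Z$ in the total space. It is finite, bijective and separable over $Y$. So it is birational to $Y$, and hence isomorphic to $Y$ by normality.
\end{proof}

Part (ii) of the following lemma is a form of the birational invariance theorem of Hogadi and Mehta \cite{HM}, who also use (N4). We give a proof because $T'$ may be singular.

\begin{lemma}\label{birational}
Let $\pi:T'\to T$ be a birational morphism from a normal projective variety to a test variety.
\begin{enumerate}[(i)]
\item Every curve in $T$ lifts to $T'$.
\item Every $W\in\nf(T')$ is pulled back from $\nf(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is the Lang-Nishimura argument. Let $\xi\in T$ be the image of the generic point of the curve. The regular local ring $\mc O_{T,\xi}$ is dominated by a valuation ring of $k(T)$ with residue field $\kappa(\xi)$. By properness, $T'$ has a $\kappa(\xi)$-point over $\xi$, and this gives the lift.

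(ii) We may assume $n=\dim T\geq2$. The map $\pi$ is an isomorphism over an open set $U$ whose complement has codimension $\geq2$. Let $V$ be the reflexive extension of $W|_U$ to $T$. Let $S\subset T$ be a general complete intersection surface for a very ample divisor $H$, with $S=T$ if $n=2$. Then $V$ is locally free along $S$, and $S\setminus U$ is finite. Resolve $S\dashrightarrow T'$ by blowing up points. By (N2), the pullback of $W$ descends to a numerically flat bundle on $S$. This bundle agrees with $V|_S$ off a finite set, so it is $V|_S$. Therefore ${\rm ch}_1(V)H^{n-1}={\rm ch}_2(V)H^{n-2}=0$. Also $V$ is strongly semistable, because a subsheaf destabilizing $V$ or one of its Frobenius pullbacks would do so on a general $S$. By (N4), $V$ is numerically flat.

The identification over $U$ is a rational section $s$ of the numerically flat bundle $\mc H=\sHom(\pi^*V,W)$. Choose a normal projective modification $\rho:T''\to T'$, an isomorphism over $U$, on which $s$ generically spans a line subbundle $\mc O(D)\subset\rho^*\mc H$. Here $D$ is the divisor of $s$. It is exceptional over $T$, and $-D$ is nef because $\mc O(-D)$ is a quotient of $\rho^*\mc H^\vee$. By the negativity lemma, which holds in every characteristic \cite[\S2.3]{Bi}, such a divisor $D$ is effective. So $s$ is regular on $T''$, and hence on $T'$. By (N1) it is an isomorphism.
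\end{proof}

\section{The fibers of $\phi$}\label{section-fibers}

\begin{proposition}\label{fiber}
For every $z\in S^dX$, the fiber $\mc Q_z$ is nonempty and connected, and every numerically flat bundle on $(\mc Q_z)^{\sn}$ is trivial.
\end{proposition}
\begin{proof}
We use induction on $d\geq0$, for all $E$ with support $X$. For $d=0$ the fiber is a point. Otherwise write $z=[x]+z'$ and choose $E_1\subset E$ with $E/E_1\cong k(x)$. Put $P=\mc Q(E,z)$. The closed subscheme $P_1=\{N\in P: N\subset E_1\}$ is $\mc Q(E_1,z')$, so the induction hypothesis applies to it.

Let $N\in P\setminus P_1$ and put $N''=N\cap E_1$. Then
$$E/N''=N/N''\oplus E_1/N'',\qquad N/N''\cong k(x),\qquad E_1/N''\cong E/N.$$
The sheaves $N'$ with $N''\subset N'\subset E$ and $N'/N''\cong k(x)$ form a projective space $L_N\subset P$ through $N$. Since $E/N$ has nonzero socle at $x$, the set $L_N\cap P_1$ is a nonempty hyperplane in $L_N$. This shows that $P$ is connected.

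Let $V\in\nf(P^{\sn})$ and let $s$ be a section of $V$ over $P_1^{\sn}$. By (N1) and induction, it is enough to extend $s$ to $P^{\sn}$. As $V$ is trivial on $L_N$, the restriction of $s$ to $L_N\cap P_1$ extends uniquely to $L_N$. Define $s(N)$ to be the value of this extension at $N$. By Lemma \ref{curves}(i), we need only show that $s$ is regular along every curve $f:C\to P$ which does not map into $P_1$.

Let $K=k(C)$ and let $N_K\subset E_K$ be the generic member of the family given by $f$. Put $N''_K=N_K\cap E_{1,K}$. Choose $N'_K$ between $N''_K$ and $E_{1,K}$ such that $N'_K/N''_K$ has length one and is supported at $x$. Extend the three sheaves to subsheaves $\mc N,\mc N',\mc N''$ of the pullback $E_C$ of $E$ to $X\times C$, with $C$-flat quotients. View $E_C/\mc N''$ as a vector bundle on $C$. Then $\mc N/\mc N''$ and $\mc N'/\mc N''$ are distinct line subbundles killed by the ideal of $x$. The saturation $\mc R$ of their sum is a rank two subbundle killed by the same ideal. Hence the ruled surface $\Sigma\to C$ of lines in $\mc R$ maps to $P$. It has two sections, which induce $f$ and a curve $f':C\to P_1$.

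By (N2), the pullback of $V$ to $\Sigma$ comes from $C$. So $s\circ f'$ extends to a section $\sigma$ over $\Sigma$. We claim that for each $c\in C$, the value of $\sigma$ at the point $f(c)$ of the line $\Sigma_c$ is $s(f(c))$. If $f(c)\notin P_1$, then $\mc N''_c=\mc N_c\cap E_1$, by comparing colengths. Thus $\Sigma_c$ is a line in $L_{f(c)}$, and the claim follows from the definition of $s$. If $f(c)=f'(c)$ there is nothing to prove. In the remaining case $\Sigma_c$ has two distinct points in $P_1$, so it lies in $P_1$. Then $s$ and $\sigma$ are sections over $\Sigma_c$ which agree at $f'(c)$, hence everywhere. This proves the claim, so $s$ is regular along $f$.
\end{proof}

For the rest of this section fix $W\in\nf(\mc Q^{\sn})$, and put
$$\mc W_z:=H^0\big((\mc Q_z)^{\sn},W\big),\qquad z\in S^dX.$$
By the proposition, evaluation identifies $\mc W_z$ with $W_q$ for every $q\in\mc Q_z$. We next show that these identifications vary regularly along curves.

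\begin{lemma}\label{two-lifts}
Let $f,f':C\to\mc Q$ be curves with $\phi f=\phi f'$. Then the identifications $W_{f(c)}=\mc W_{\phi f(c)}=W_{f'(c)}$ define an isomorphism of bundles $f^*W\cong f'^*W$.
\end{lemma}
\begin{proof}
Let $K=k(C)$ and let $N,N'\subset E_K$ correspond to $f,f'$. The two quotients have the same length at every closed point of $X_K$. Call two subsheaves $N_1,N_2$ {\it adjacent} if $N_1/(N_1\cap N_2)$ and $N_2/(N_1\cap N_2)$ are both isomorphic to the residue field $\kappa(\xi)$ of the same closed point $\xi\in X_K$.

The sheaves $N$ and $N'$ are joined by a chain of adjacent subsheaves. Indeed, choose $E_1\supset N'$ with simple quotient $E_K/E_1\cong\kappa(\xi)$. If $N\not\subset E_1$, then $E_1/(N\cap E_1)\cong E_K/N$ contains a copy of $\kappa(\xi)$, whose preimage in $E_1$ is adjacent to $N$. So we may assume $N\subset E_1$, replace $E_K$ by $E_1$, and use induction on the length. It is therefore enough to treat adjacent $N,N'$.

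In that case $(N+N')/(N\cap N')\cong\kappa(\xi)\otimes_KK^2$. The lines in $K^2$ give a morphism $\mb P^1_K\to\mc Q$ through $N$ and $N'$, whose composite with $\phi$ factors through ${\rm Spec}\,K$. Note that $\kappa(\xi)$ need not be separable over $K$. Blowing up points of $C\times\mb P^1$, we obtain a surface $\Sigma\to C$ and a morphism $g:\Sigma\to\mc Q$ over $S^dX$, with two sections inducing $f$ and $f'$. By (N2), $g^*W$ comes from $C$, and this gives an isomorphism $f^*W\cong f'^*W$. Each fiber $\Sigma_c$ is a connected union of projective lines mapping to $\mc Q_{\phi f(c)}$. An element of $\mc W_{\phi f(c)}$ pulls back to a constant section on each of these lines. So at $c$ the isomorphism is the stated one.
\end{proof}

\begin{definition}
Let $g:Z\to S^dX$ be a morphism from a seminormal projective scheme. A {\rm model of $W$ along $g$} is a numerically flat bundle $W_g$ on $Z$, together with identifications $(W_g)_t=\mc W_{g(t)}$ for all points $t$, with the following property. For every curve $h:C\to Z$ there is a lift $f:C\to\mc Q$ of $gh$ for which the identifications define an isomorphism $h^*W_g\cong f^*W$.
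\end{definition}

By Lemma \ref{two-lifts}, the last condition then holds for every lift $f$. By Lemma \ref{curves}(i), a model is unique up to a unique isomorphism respecting the identifications. The pullback of a model is a model.

\begin{lemma}\label{models}
A model of $W$ exists along $g:Z\to S^dX$ in each of the following cases.
\begin{enumerate}[(i)]
\item $Z$ is a test variety and $g$ lifts to $\mc Q$ at the generic point. This includes every map from a test variety which factors through $\psi$.
\item $E$ is locally free, $Z=X$, and $g(x)=[x]+(d-1)[x_0]$ for a smooth point $x_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we construct a seminormal projective scheme $Z'$, a surjection $\pi:Z'\to Z$ with connected fibers, and a lift $\tilde g:Z'\to\mc Q$ of $g\pi$. They will have the properties that every curve in $Z$ lifts to $Z'$, and that $\tilde g^*W\cong\pi^*V$ with $V$ numerically flat. Each point of $\pi^{-1}(t)$ then gives an isomorphism $V_t\cong\mc W_{g(t)}$. Along a curve in $\pi^{-1}(t)$ these form an isomorphism of trivial bundles, so they do not depend on the point. Thus $V$ is a model.

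In case (i), take for $Z'$ the normalization of the graph of the rational lift, and use Lemma \ref{birational}. The last assertion of (i) is Lemma \ref{lift}.

In case (ii), let $t_1,\dots,t_n$ be local parameters at $x_0$, and let $I\subset\mc O_X$ be the ideal of colength $d-1$ given at $x_0$ by $(t_1^{d-1},t_2,\dots,t_n)$. Let $N$ be the kernel of a surjection $E\to\mc O_X/I$. Near $x_0$ it is the direct sum of $I$ and a free module. A sequence $b:X'\to X$ of $d-1$ blow-ups of smooth points makes $I$ invertible, so the image $N'$ of $b^*N\to b^*E$ is locally free. Let $Z'\to X'$ be the projective bundle of rank one quotients of $N'$. It is seminormal. Its tautological quotient defines a family of colength one subsheaves of $N$, and so a lift $\tilde g$. Curves in $X$ lift to $Z'$, and $\tilde g^*W$ descends to $X$ by (N2).
\end{proof}

\section{The symmetric product}

If $X$ is singular, Lemma \ref{models} does not give a bundle on $X^d$. It gives a compatible family of bundles on the test varieties over $X^d$. We now prove a product formula for such families.

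\begin{definition}
A {\rm system} $\mc V$ on a connected projective scheme $Y$ consists of a vector space $\mc V_y$ for each point $y$ and, for each morphism $g:T\to Y$ from a test variety, a numerically flat bundle $\mc V_g$ with identifications $(\mc V_g)_t=\mc V_{g(t)}$. For each morphism $h:T'\to T$ of test varieties, we require that the identifications define an isomorphism $h^*\mc V_g\cong\mc V_{gh}$. A {\rm section} of $\mc V$ is a family of vectors $s(y)\in\mc V_y$ which induces a section of every $\mc V_g$.
\end{definition}

Systems have pullbacks and an internal $\sHom$. If $Y$ is seminormal, a numerically flat bundle on $Y$ defines a system with the same sections, by Lemma \ref{curves}(i).

For points $a,b$ of a test variety $T$ and a $k$-algebra $R$, let $P_T(a,b)(R)$ be the set of tensor isomorphisms $\omega_a\otimes R\to\omega_b\otimes R$ of functors on $\nf(T)$. The functor $P_T(a,b)$ is a torsor under $\pi^S(T,a)$ \cite[Theorem 3.2]{DM}. So (N3) gives
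\begin{equation}\label{kunneth}
P_{T\times T'}\big((a,a'),(b,b')\big)=P_T(a,b)\times P_{T'}(a',b'),
\end{equation}
compatibly with composition.

An {\it elementary $R$-path} in $Y$ is a morphism $g:T\to Y$ from a test variety together with an element of some $P_T(a,b)(R)$. It goes from $g(a)$ to $g(b)$, and it induces an isomorphism $\mc V_{g(a)}\otimes R\to\mc V_{g(b)}\otimes R$ for every system $\mc V$. An {\it $R$-path} is a finite chain of elementary $R$-paths, and a {\it loop} is a closed $R$-path for some $R$. Paths over $R$ and $R'$ are composed over $R\otimes_kR'$. Any two points of $Y$ are joined by an $R$-path with $R\neq0$.

\begin{lemma}\label{loops}
A vector $v\in\mc V_a$ is the value of a section of $\mc V$ if and only if it is fixed by all loops at $a$. The section is then unique.
\end{lemma}
\begin{proof}
Paths preserve sections, which gives necessity and uniqueness. Suppose $v$ is fixed by all loops. Given a point $b$, choose an $R$-path $\gamma$ from $a$ to $b$ with $R\neq0$. For any $R'$-path $\gamma'$ from $a$ to $b$, the vectors $\gamma v$ and $\gamma'v$ have the same image in $\mc V_b\otimes R\otimes R'$. Taking $\gamma'=\gamma$ shows that $\gamma v=s(b)\otimes1$ with $s(b)\in\mc V_b$. It follows that $\gamma'v=s(b)\otimes1$ for all $\gamma'$, and so $s$ is preserved by all paths.

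Let $g:T\to Y$ be a morphism from a test variety and let $t\in T$. The vector $s(g(t))$ is fixed by $\pi^S(T,t)$, so it extends to a section of $\mc V_g$. This section equals $s\circ g$, since both are preserved by paths in $T$.
\end{proof}

Fix $x_0\in X$ and put $o=(x_0,\dots,x_0)$. Define $j:X\to X^d$ by $j(x)=(x,x_0,\dots,x_0)$, and put $i=\psi j$. Call a system $\mc V$ on $X^d$ {\it symmetric} if $\mc V_x$ depends only on $\psi(x)$, and $\mc V_g$ with its identifications depends only on $\psi g$. The next lemma is the analogue for systems of the lemma on $\mf S_d$-invariant homomorphisms in \cite[\S4.1]{PS-surface}.

\begin{lemma}\label{symmetric}
Let $\mc V$ be a symmetric system on $X^d$.
\begin{enumerate}[(i)]
\item The loops in $X$ at $x_0$ act on $(j^*\mc V)_{x_0}$ by commuting operators.
\item Every section of $j^*\mc V$ extends uniquely to a section $s$ of $\mc V$, and $s(x)$ depends only on $\psi(x)$.
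\end{enumerate}
\end{lemma}
\begin{proof}
For a path $\gamma$ in $X$, let $\gamma^{(m)}$ denote its action on the fibers of $\mc V$ through the $m$-th coordinate, the other coordinates being held fixed. Actions through different coordinates commute. For elementary paths along $T\to X$ and $T'\to X$, this follows from \eqref{kunneth} applied to the resulting map $T\times T'\to X^d$. The general case follows by composition.

A morphism $T\to X^d$ is the composite of the diagonal $T\to T^d$ and a product map $T^d\to X^d$. So, by \eqref{kunneth}, an elementary path in $X^d$ acts as $\gamma_1^{(1)}\cdots\gamma_d^{(d)}$, where the $\gamma_m$ are its projections. Hence every loop at $o$ acts as $\gamma_1^{(1)}\cdots\gamma_d^{(d)}$ with loops $\gamma_m$ at $x_0$.

By symmetry, $\gamma^{(m)}=\gamma^{(1)}$ on $\mc V_o$ for every loop $\gamma$ at $x_0$. Since $d\geq2$, this gives (i). It also shows that a vector fixed by all $\gamma^{(1)}$ is fixed by all loops at $o$. Lemma \ref{loops} now gives the unique extension $s$. For $\sigma\in\mf S_d$, the family $s\circ\sigma$ is a section with the same value at $o$, so it equals $s$.
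\end{proof}

\begin{lemma}\label{norm}
Let $V\in\nf(X)$, and assume that the loops at $x_0$ act on $V_{x_0}$ by commuting operators. Then $\pi^S(X,x_0)$ acts on $V_{x_0}$ through its abelianization, and there is $V^{(d)}\in\nf(S^dX)$ with $i^*V^{(d)}\cong V$.
\end{lemma}
\begin{proof}
Expand the operator of each $R$-loop in a $k$-basis of $R$. The resulting coefficients in $\End(V_{x_0})$ commute with each other. Let $B$ be a maximal commutative subalgebra containing them, so that $\End_B(V_{x_0})=B$. By Lemmas \ref{loops} and \ref{curves}(i), $B$ acts on the bundle $V$. Therefore $\pi^S(X,x_0)$ commutes with $B$, and so it acts through the commutative group scheme of units of $B$.

Let $\mc L=\sHom_B(V_{x_0}\otimes\mc O_X,V)$. It is the kernel of a morphism in $\nf(X)$. So it is numerically flat, with fibers $\Hom_B(V_{x_0},V_x)$. The scheme of $B$-linear isomorphisms $V_{x_0}\to V_x$ has an $R$-point with $R\ne0$, given by a path, and hence it has a $k$-point. It follows that $\mc L$ is an invertible $\mc O_X\otimes B$-module, and that $\mc L\otimes_BV_{x_0}\to V$ is an isomorphism.

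We now take the symmetric power of $\mc L$, compare \cite[\S6.3]{De}. Every finite subset of $X$ lies in an affine open set $U$ over which $\mc L$ is free, so the corresponding sets $S^dU$ cover $S^dX$. If $u$ is a transition function of $\mc L$ on $U\cap U'$, then $u(x_1)\cdots u(x_d)$ is a $B$-valued unit on $S^d(U\cap U')=S^dU\cap S^dU'$. These units define an invertible $\mc O_{S^dX}\otimes B$-module $\mc L^{(d)}$, whose pullback by $\psi$ is the external tensor power of $\mc L$ over $B$. Put $V^{(d)}=\mc L^{(d)}\otimes_BV_{x_0}$. It is locally free, and $i^*V^{(d)}\cong V$. Finally $\psi^*V^{(d)}$ is the cokernel of a morphism in $\nf(X^d)$, so $V^{(d)}$ is numerically flat.
\end{proof}

\begin{theorem}\label{sym}
The map $i$ induces an isomorphism
$$\pi^S(X,x_0)_{\ab}\xrightarrow{\sim}\pi^S(S^dX,d[x_0]).$$
\end{theorem}
\begin{proof}
For $\mc H\in\nf(S^dX)$, the system $\psi^*\mc H$ is symmetric. Since $X$ and $X^d$ are seminormal, Lemma \ref{symmetric}(ii) gives
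$$H^0(S^dX,\mc H)=H^0(X^d,\psi^*\mc H)^{\mf S_d}=H^0(X,i^*\mc H).$$
So $i^*:\nf(S^dX)\to\nf(X)$ is fully faithful. By Lemmas \ref{symmetric}(i) and \ref{norm}, its image consists of representations of $\pi^S(X,x_0)_{\ab}$. An $R$-loop acts on $\nf(X)$ as an element of $\pi^S(X,x_0)(R)$. So, by Lemma \ref{norm}, every such representation lies in the essential image.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{m-t}
Let $X$ be a connected seminormal projective scheme of positive dimension over an algebraically closed field $k$. Let $E$ be a coherent sheaf with support $X$, and let $\mc Q$ be the Quot scheme of its quotients of length $d\geq2$. Assume that $E$ is locally free, or that $X$ is smooth, or that ${\rm char}\,k=0$. Then for every point $q\in\mc Q$ the homomorphism
$$\phi^S_*:\pi^S(\mc Q^{\sn},q)\to\pi^S(S^dX,\phi(q))$$
is an isomorphism.
\end{theorem}
\begin{proof}
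By Proposition \ref{fiber}, $\mc Q$ is connected. We show that the functor $\phi^*:\nf(S^dX)\to\nf(\mc Q^{\sn})$ is an equivalence.

Let $\mc H\in\nf(S^dX)$. A section of $\phi^*\mc H$ is constant on the fibers of $\phi$, so it comes from a pointwise section of $\mc H$. The pullback of the latter to $X^d$ is regular along all curves, by Lemma \ref{lift}. It is therefore an invariant section of $\psi^*\mc H$, and it descends to $S^dX$. Thus $\phi^*$ is fully faithful.

Now let $W\in\nf(\mc Q^{\sn})$. Choose a smooth point $x_0\in X$ and keep the notation of the last two sections. If ${\rm char}\,k=0$, we may assume $k=\mb C$. Indeed, the data descend to a countable algebraically closed field, which embeds in $\mb C$. Numerical flatness is insensitive to such field extensions. So is the existence of an isomorphism $W\cong\phi^*W'$ with $W'$ locally free, by spreading out and specializing.

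\smallskip
{\it Step 1. There is a model $V$ of $W$ along $i:X\to S^dX$.}
If $X$ is smooth or $E$ is locally free, this is Lemma \ref{models}. Let $k=\mb C$. On a test variety, numerically flat bundles are equivalent to local systems which are iterated extensions of unitary ones, compatibly with pullbacks and with the underlying bundles \cite[Corollary 3.10 and the remarks after it]{Si}. Choose surjections $p:T\to X$ and $T_1\to T\times_XT$, where $T$ and $T_1$ are finite disjoint unions of test varieties. The model $W_{ip}$ gives a local system on $T$. By uniqueness of models, the identity maps of the spaces $\mc W_z$ identify its two pullbacks to $T_1$, and hence its two pullbacks to $T\times_XT$. The cocycle condition holds pointwise. Since $p$ is proper and surjective, the local system descends to $X$. By GAGA it defines a bundle $V$ on $X$ with $V_x=\mc W_{i(x)}$ and $p^*V=W_{ip}$. Every curve $h$ in $X$ lifts to $T$ after a finite separable cover, so $h^*V=W_{ih}$ by Lemma \ref{curves}(ii). Hence $V$ is a model.

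\smallskip
{\it Step 2. A pointwise homomorphism.}
By Lemma \ref{models}(i), the spaces $\mc W_{\psi(x)}$ and the models $W_{\psi g}$ form a symmetric system $\mc V$ on $X^d$. By uniqueness of models, $j^*\mc V$ is the system defined by $V$. Lemmas \ref{symmetric}(i) and \ref{norm} give $W'\in\nf(S^dX)$ and an isomorphism $i^*W'\cong V$. Apply Lemma \ref{symmetric}(ii) to $\sHom(\psi^*W',\mc V)$. We obtain linear maps
$$\theta_z:W'_z\to\mc W_z,\qquad z\in S^dX,$$
with $\theta_{d[x_0]}$ bijective. They define a morphism of bundles $g^*W'\to W_g$ whenever $g$ is a map from a test variety which factors through $\psi$.

View $\theta$ as a pointwise section of $\sHom(\phi^*W',W)$ on $\mc Q^{\sn}$. If it is regular along every curve, then it is an isomorphism $\phi^*W'\cong W$, by Lemma \ref{curves}(i) and (N1).

\smallskip
{\it Step 3. $\theta$ is regular along every curve $f:C\to\mc Q$.}
In positive characteristic, $\phi f$ may lift to $X^d$ only after an inseparable cover of $C$. We get around this by factoring $\phi f$ through symmetric products of curves.

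Let $K=k(C)$ and let $F$ be the quotient of $E_K$ given by $f$. For $\xi\in{\rm Supp}\,F$, let $m_\xi$ be the length of $F_\xi$, and put $d_\xi=m_\xi[\kappa(\xi):K]$. The image of $\xi$ in $X$ is either a closed point or the generic point of an irreducible curve. Let $C_\xi$ be the normalization of an irreducible curve in $X$ which contains this image. In both cases $\xi$ lifts to a closed point $\tilde\xi$ of $(C_\xi)_K$ with the same residue field. The divisors $m_\xi\tilde\xi$ define a $K$-point of the test variety
$$T=\prod_\xi S^{d_\xi}C_\xi,$$
and hence a curve $h:C\to T$. If $g:T\to S^dX$ is the addition map, then $gh=\phi f$, as one checks over $\overline K$.

A general point of $T$ maps to a sum of $d$ distinct points. So, over the generic point of $T$, the disjoint union of the universal divisors embeds in $X_{k(T)}$ as a finite \'etale subscheme of degree $d$. Its structure sheaf is a quotient of $E_{k(T)}$, because $E$ has support $X$. Thus $g$ lifts generically to $\mc Q$, and the model $W_g$ exists.

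The cover $\prod_\xi C_\xi^{d_\xi}\to T$ is finite and separable, and its composite with $g$ factors through $\psi$. By Step 2 and Lemma \ref{curves}(ii), $\theta$ defines a morphism $g^*W'\to W_g$ on $T$. Since $h^*W_g=f^*W$, it follows that $\theta$ is regular along $f$.
\end{proof}

The group schemes $\pi^N$ and $\pi^{\et}$ are the maximal profinite and pro-\'etale quotients of $\pi^S$, and forming these quotients commutes with abelianization. Moreover, the universal homeomorphism $\mc Q^{\sn}\to\mc Q$ does not change $\pi^{\et}$. Theorems \ref{sym} and \ref{m-t} therefore give the following.

\begin{corollary}\label{m-c}
In the situation of Theorem \ref{m-t}, suppose $\phi(q)=d[x_0]$. Then $\pi^?(\mc Q^{\sn},q)\cong\pi^?(X,x_0)_{\ab}$ for $?=S,N$, and $\pi^{\et}(\mc Q,q)\cong\pi^{\et}(X,x_0)_{\ab}$.
\end{corollary}

\section{The reduced Quot scheme}

Put $Y=\mc Q_{\red}$, let $\nu:\mc Q^{\sn}\to Y$ be the seminormalization, and let $\mc D=\nu_*\mc O_{\mc Q^{\sn}}/\mc O_Y$.

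\begin{theorem}\label{large-rank}
Assume that ${\rm char}\,k=0$ and that $E$ is locally free of rank $r>d$. Then $\pi^S(\mc Q_{\red},q)\to\pi^S(S^dX,\phi(q))$ is an isomorphism.
\end{theorem}
\begin{proof}
By Theorem \ref{m-t}, it is enough to show that $\nu^*$ is fully faithful on $\nf(Y)$. For this we prove that $H^0(Y,V\otimes\mc D)=0$ for every $V\in\nf(Y)$. Let $s$ be a section. It suffices to show that $s$ vanishes on $Y_U=\phi^{-1}(S^dU)\subset Y$ for every affine open set $U={\rm Spec}\,A$ over which $E$ is trivial.

Let $M$ be the reduced affine scheme of $A$-module structures on $k^d$, with its action of $G={\rm GL}_d$. Let $P\subset M\times\Hom(k^r,k^d)$ be the open set where the image of $k^r$ generates the module. Then $P\to Y_U$ is a $G$-torsor, and $P\to M$ is smooth and surjective with geometrically integral fibers. Put $\Lambda=\mc O(M)$ and $\Lambda'=\mc O(M^{\sn})$. The sheaf $\mc D$ and the module $D=\Lambda'/\Lambda$ have the same pullback to $P$.

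We claim that $D^G=0$. An element of $(\Lambda')^G$ defines a function on $Y_U^{\sn}$, which is constant on the fibers of $\phi$. It induces a symmetric function on the points of $U^d$, whose graph is finite and bijective over $U^d$ because $\phi$ is proper. Since ${\rm char}\,k=0$ and $U^d$ is seminormal, this function is regular. So our element is pulled back along the norm map $M\to S^dU$, and it lies in $\Lambda$. As $G$ is linearly reductive, the claim follows.

Suppose $s\neq0$ on $Y_U$. Its support is a union of closures of associated points of $\mc D$. Hence the preimage of the support in $P$ is the preimage of a nonempty closed $G$-stable subset of $M$. Choose a closed orbit $O$ in this subset, and let $P_O\subset P$ be its preimage. Then $Y_O=P_O/G$ is a smooth closed subvariety of a fiber of $\phi$, contained in the support of $s$. By Proposition \ref{fiber}, $V|_{Y_O}$ is trivial.

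Let $\mf a\subset\Lambda'$ be the radical ideal of $O$, and put $D^m=(\Lambda+\mf a^m)/\Lambda$ for $m\geq0$. These modules give a filtration $\mc D^m$ of $\mc D$ on $Y_U$. The quotient $N_m=D^m/D^{m+1}$ is killed by $\mf a\cap\Lambda$. So it is the module of sections of an equivariant vector bundle on $O$, and $N_m^G=0$ by the claim. The complement of $P_O$ in $O\times\Hom(k^r,k^d)$ has codimension at least $r-d+1\geq2$. Therefore
$$H^0(Y_O,\mc D^m/\mc D^{m+1})=\big(N_m\otimes\mc O(\Hom(k^r,k^d))\big)^G=N_m^G=0.$$
The second equality holds because the center of $G$ acts trivially on $N_m$ and by scaling on $\Hom(k^r,k^d)$. By induction, $s$ is a section of $V\otimes\mc D^m$ for every $m$. Some power of $\mf a$ lies in $(\mf a\cap\Lambda)\Lambda'$. So, by Krull's intersection theorem, $s$ vanishes near $Y_O$. This is a contradiction.
\end{proof}

The hypothesis on the rank cannot simply be dropped.

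\begin{theorem}\label{example}
Over every algebraically closed field there is a normal projective surface $X$ such that $\pi^S({\rm Hilb}^2(X)_{\red})\to\pi^S(S^2X)$ is not an isomorphism.
\end{theorem}
\begin{proof}
Take $E=\mc O_X$ and $d=2$. It is enough to find $X$ with $H^0(Y,\mc D)\neq0$. Indeed, since $H^0(\mc Q^{\sn},\mc O)=k$, we then get a nonzero class in $H^1(Y,\mc O_Y)$ which vanishes on $\mc Q^{\sn}$. The corresponding extension of $\mc O_Y$ by $\mc O_Y$ is a nontrivial numerically flat bundle with trivial pullback to $\mc Q^{\sn}$. By Theorem \ref{m-t}, it does not come from $S^2X$.

\smallskip
{\it The surface.} Use coordinates $[u:w_1:\dots:w_8]$ on $\mb P^8$, and choose distinct $c_1,c_2,c_3\in k$. Consider the coplanar points
$$\ell=[1:0:\dots:0],\quad p_m=[0:1:c_m:0:\dots:0],\quad p'_m=[1:1:c_m:0:\dots:0]$$
for $m=1,2,3$. Let $Z$ be the scheme of length $12$ consisting of tangent vectors at the six points $p_m,p_m'$, pointing respectively in the six coordinate directions $w_3,\dots,w_8$. Let $\Gamma$ be the intersection of seven general hypersurfaces of large degree containing $Z$. By Bertini's theorem it is a smooth curve, and it misses $\ell$. Let $X\subset\mb P^9$ be the projective cone over $\Gamma$. It is a complete intersection surface with an isolated singularity, so it is normal.

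The only length two subschemes of $\Gamma$ whose span contains $\ell$ are the three pairs $\xi_m=\{p_m,p_m'\}$. Indeed, the candidates disjoint from $Z$ form a family of dimension $9$, and each imposes $14$ conditions on the seven hypersurfaces. Those with one point on $Z$ and one off $Z$ form a family of dimension $1$, and each imposes $7$ conditions. Finally, none of the six prescribed tangent lines contains $\ell$.

Let $\Sigma\to S^2\Gamma$ be the $\mb P^1$-bundle of secant lines. The fiber of $\Sigma\to\mb P^8$ over $\ell$ consists of the three points $(\xi_m,\ell)$. At $(\xi_m,\ell)$ the differential is injective, and its image is tangent to the $\mb P^3$ spanned by the tangent lines at $p_m$ and $p_m'$. Any two of these three spaces meet only in $\ell$. Hence, over a suitable \'etale neighbourhood $U$ of $\ell$ in $\{u\ne0\}\setminus\Gamma$, the scheme $\Sigma$ is a disjoint union $\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$, where the images of the $\Sigma_m$ in $U$ are closed and meet pairwise only in the marked point $\ell$.

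\smallskip
{\it The section of $\mc D$.} Consider the chart of $Y$ which consists of the subschemes of the affine cone given by equations
$$u^2-au+b=0,\qquad w=\lambda u+\mu\qquad(a,b\in k,\ \lambda,\mu\in k^8).$$
Map it to $\mb P^8$ by $[1:\lambda]$, and let $H$ be its base change to $U$. Let $H_0\subset H$ be the locus $\mu=0$. There the line $w=\lambda u$ meets the cone only at the vertex, so $a=b=0$. Away from $H_0$, projection from the vertex gives a length two subscheme of $\Gamma$ whose span contains $[1:\lambda]$. This defines a $U$-morphism $H\setminus H_0\to\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$. Let $H_m\subset H$ be the closure of the preimage of $\Sigma_m$. It contains the line
$$R_m(t):\quad a=t,\quad b=0,\quad\lambda=0,\quad\mu=(t,c_mt,0,\dots,0).$$
All three lines pass through the point $y=R_m(0)$. For $m=2,3$, the set $H_1\cap H_m$ lies in $H_0$ and over $\ell$, so it equals $\{y\}$.

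Let $\chi$ be the function equal to $\mu_1$ on $H_1$ and to $0$ on $H_0\cup H_2\cup H_3$. Its reduced graph is finite and bijective over $H$ with trivial residue field extensions, so $\chi$ is regular on $H^{\sn}$. It equals $0$ on $H\setminus H_1$ and $\mu_1$ on $H\setminus(H_2\cup H_3)$, so it is regular on $H\setminus\{y\}$. It is not regular at $y$. Indeed, the tangent vector $R_1'(0)$ is a linear combination of $R_2'(0)$ and $R_3'(0)$, whereas $\chi(R_1(t))=t$ and $\chi(R_2(t))=\chi(R_3(t))=0$.

Thus the pullback of $\mc D$ to $H$ has a nonzero section supported at $y$. Since $H\to Y$ is \'etale, $\mc D$ has a nonzero section supported at the image of $y$. Hence $H^0(Y,\mc D)\neq0$.
\end{proof}

\end{document}
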